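\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bd}[1]{\boldsymbol{#1}}
\newcommand{\Ve}{\mathbf{V}^{\varepsilon}}
\newcommand{\Vi}{\mathbf{V}^{\varepsilon}_{\mathrm{inj}}}
\newcommand{\MM}{\mathbb{M}^{6\times 2}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Optimal Coerciveness, Existence and Injectivity for Nonlinearly Elastic Shells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Kirchhoff--Love shells whose deformations $\bd\psi$ preserve the orientation through the thickness. We show that a lower bound by a convex function $P(|\nabla\bd\psi|)$ guarantees the existence of global minimizers for all polyconvex, orientation-preserving stored energy functions if and only if $\int_1^\infty P(t)t^{-3}\dd t=\infty$. No growth in the area element is needed. The existence theorem also covers a class of non-polyconvex energies and allows the constraint of non-interpenetration. Under the same condition on $P$, a deformation of finite area is continuous, and so is its unit normal. If it lies in $W^{1,2}$, has integrable distortion and satisfies the constraint, then the three-dimensional deformation is a homeomorphism and the midsurface is an embedded $C^{1,1}$ surface.
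\end{abstract}

\noindent 49J45, 74K25, 74B20, 30C65

\section{Introduction}

Under the Kirchhoff--Love assumption, the deformation of a shell is determined by that of its midsurface, since the normal fibres are carried along rigidly. An existence theory for such a body should provide minimizers of the energy which neither tear the material nor make it penetrate itself. In three-dimensional elasticity, this is the purpose of the theorem of Ball \cite{Ball77} on polyconvex energies and of the injectivity condition of Ciarlet \& Ne\v{c}as \cite{CN}.

Existence results for two-dimensional models are of two kinds. Those of the first kind concern the membrane and flexural models of Le Dret \& Raoult \cite{LR} and Friesecke, James, Mora \& M\"uller \cite{FJMM}, whose minimizers come with their derivation by $\Gamma$-convergence.

Those of the second kind keep the thickness fixed and adapt the method of Ball to surfaces (Ciarlet, Gogu \& Mardare \cite{CGM}, Ciarlet \& Mardare \cite{CM}). Our starting point is the theorem of Anicic \cite[Theorem 1]{An18}. It applies to energies which are convex in
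\[
\big(\nabla\bd\psi,\ \nabla\bd a_3(\bd\psi),\ \sqrt a,\ H\sqrt a,\ K\sqrt a\big),
\]
where $\bd a_3(\bd\psi)$, $\sqrt a$, $H$ and $K$ are the unit normal, the area element and the mean and Gaussian curvatures of the deformed midsurface. The energy must blow up when a face of the shell degenerates, and must dominate $|\nabla\bd\psi|^p+|\nabla\bd a_3(\bd\psi)|^p+(\sqrt a)^q$ with $p\geqslant2$ and $q>1$. This approach has since been applied to models of Koiter's type by Anicic \cite{An19} and Giang \cite{Giang}, and to models derived from the Ciarlet--Geymonat energy by Ghiba, Giang \& Ureche \cite{GGU}. Healey \& Nair \cite{HN1} treat Cosserat and Kirchhoff--Love shells without a thickness constraint. Their energies may depend on all the minors of the gradient and, unless the exponents exceed $2$, are coercive in these minors. They allow exponents between $4/3$ and $2$, the minors being then understood as distributions. In \cite{HN2} they obtain homeomorphic minimizers for membranes confined to a prescribed surface, when $p>2$ and the whole boundary is placed.

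In Sect.~\ref{Existence}, we prove existence under the sole lower bound $P(|\nabla\bd\psi|)$, where $\int_1^\infty P(t)t^{-3}\dd t=\infty$; an example is $P(t)=t^2/\log(e+t)$. The minors are neither assumed to be integrable nor taken as distributions, polyconvexity is replaced by a strictly weaker condition, and non-interpenetration may be imposed. In Sect.~\ref{Optimality}, we show that existence fails for every convex $P$ for which the integral converges, and that it is restored for all superlinear $P$ if cavitation is excluded by a constraint. In Sect.~\ref{Regularity}, we prove continuity, global injectivity and $C^{1,1}$ regularity. To our knowledge, no results of this type were known for this class of shells. Sect.~\ref{Examples} contains examples.

Several ideas are borrowed. The divergence condition on $P$ is the sharp condition of the theory of mappings of finite distortion (Kauhanen, Koskela, Mal\'y, Onninen \& Zhong \cite{KKMOZ}, following Iwaniec \& Sbordone \cite{IS}). The use of Lipschitz truncation for semicontinuity goes back to Acerbi \& Fusco \cite{AF}; see Ball \& Zhang \cite{BZ} for limits of minors without equi-integrability, and \cite{DMS} for the choice of the truncation level. Our counterexample adapts the cavitation argument of Ball \& Murat \cite{BM}; see also \cite{KRW}. Our continuity theorem is an analogue for shells of that of Vodop'yanov \& Gol'dshtein \cite{VG}, which Goldstein, Haj\l asz \& Pakzad \cite{GHP} extended to maps into a fixed compact manifold. Here the target surface is unknown, and we rely instead on the monotonicity argument of Allard \cite{Allard}.

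\section{Notations}

Throughout, $\omega\subset\R^2$ is a bounded connected open set with Lipschitz boundary $\gamma$, the set $\gamma_0\subset\gamma$ is non-empty and relatively open, $\varepsilon>0$, and $\Omega:=\omega\times(-\varepsilon,\varepsilon)$. Greek indices take the values $1,2$. We write $\wedge$ for the vector product, $|\cdot|$ for the Euclidean norm, the Frobenius norm and the Lebesgue measure, and $\|\cdot\|_p$, $\|\cdot\|_{1,p}$ for the norms of $L^p$ and $W^{1,p}$. The letter $C$ denotes constants which may change from line to line.

A matrix $\bd X\in\MM$ is written $\bd X=(\bd A,\bd B)$, where the blocks $\bd A,\bd B\in\mathbb M^{3\times2}$ have columns $\bd A_\alpha,\bd B_\alpha$. Its minors are $m_{li}(\bd X):=X_{l1}X_{i2}-X_{l2}X_{i1}$. An affine function of $\bd X$ and its minors is called \emph{polyaffine}. A continuous function $f:\MM\to\R$ is \emph{quasiconvex} if $|\omega|f(\bd X)\leqslant\int_\omega f(\bd X+\nabla\bd v)\dd x$ for all $\bd X$ and all $\bd v\in C_c^\infty(\omega;\R^6)$. For $r\geqslant2$, we let $\mathcal Q_r$ be the set of quasiconvex functions $f$ such that $f(\bd X)\leqslant C_f(1+|\bd X|)^r$ for some constant $C_f$. It contains all polyaffine functions.

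A \emph{growth function} is a convex function $P:[0,\infty)\to[0,\infty)$, not identically zero, with $P(0)=0$. Then $P(t)$ and $P(t)/t$ are nondecreasing.

We shall use the following known results.

\medskip
\noindent(T) \emph{Lipschitz truncation} \cite[Proposition A.1]{FJM}. For $\bd v\in W^{1,1}(\omega;\R^6)$ and $t>0$, there exists $\tilde{\bd v}\in W^{1,\infty}(\omega;\R^6)$ such that, with $C=C(\omega)$,
\[
\|\nabla\tilde{\bd v}\|_\infty\leqslant Ct,\qquad
|\{\tilde{\bd v}\neq\bd v\}|\leqslant\frac Ct\int_{\{|\nabla\bd v|>t\}}|\nabla\bd v|\dd x .
\]

\noindent(Y1) \emph{Young measures} \cite{Balder,Pedregal}. A bounded sequence $(\bd X^k)$ in $L^1(\omega;\R^N)$ has a subsequence which generates a family $(\mu_x)$ of probability measures: $\phi(\bd X^k)\rightharpoonup\int\phi\dd\mu_x$ in $L^1(\omega)$ whenever $\phi$ is continuous and $(\phi(\bd X^k))$ is equi-integrable.

\medskip
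\noindent(Y2) \cite{Balder}. Assume in addition that $\bd u^k\to\bd u$ a.e. Let $F(x,\bd u,\bd X)\in[0,+\infty]$ be Lebesgue$\,\otimes\,$Borel measurable, and lower semicontinuous in $(\bd u,\bd X)$ for almost all $x$. Then
\[
\int_\omega\int F(x,\bd u(x),\bd X)\dd\mu_x(\bd X)\dd x\leqslant\liminf_{k\to\infty}\int_\omega F(x,\bd u^k,\bd X^k)\dd x .
\]

\noindent(Y3) \cite{KP}. If $(\bd v^k)$ is bounded in $W^{1,\infty}(\omega;\R^6)$, converges uniformly to $\bd v$, and $(\nabla\bd v^k)$ generates $(\mu_x)$, then for almost all $x$ the inequality $f(\nabla\bd v(x))\leqslant\int f\dd\mu_x$ holds for all quasiconvex $f$.

\section{An existence theorem}\label{Existence}

Let $\bd\varphi$ and $\bd a_3$ be the midsurface of the reference configuration and its unit normal. For a deformed midsurface $\bd\psi:\omega\to\R^3$ we set $a(\bd\psi):=|\partial_1\bd\psi\wedge\partial_2\bd\psi|^2$ and, if $a(\bd\psi)\ne0$,
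\[
\bd a_3(\bd\psi):=\frac{\partial_1\bd\psi\wedge\partial_2\bd\psi}{\sqrt{a(\bd\psi)}},\qquad
\bd u(\bd\psi):=(\bd\psi,\bd a_3(\bd\psi)).
\]
The deformed shell is parametrized by
\[
\bd\Psi(x,z):=\bd\psi(x)+z\,\bd a_3(\bd\psi)(x),\qquad(x,z)\in\Omega .
\]

We first describe the admissible values of $\nabla\bd u(\bd\psi)$. For $\bd n\in\R^3$, $z\in\R$ and $\bd X=(\bd A,\bd B)$, let
\[
J_z(\bd n,\bd X):=\bd n\cdot\big((\bd A_1+z\bd B_1)\wedge(\bd A_2+z\bd B_2)\big),\quad
s(\bd A,\bd B):=\bd A_1\cdot\bd B_2-\bd A_2\cdot\bd B_1 .
\]
Both functions are polyaffine in $\bd X$, and $\det\nabla\bd\Psi=J_z(\bd a_3(\bd\psi),\nabla\bd u(\bd\psi))$. For $|\bd n|=1$, let $\Sigma(\bd n)$ be the set of all $\bd X$ such that
\[
\bd A^{\mathrm T}\bd n=\bd B^{\mathrm T}\bd n=\bd 0,\qquad s(\bd A,\bd B)=0,\qquad J_z(\bd n,\bd X)>0\ \text{ for all }z\in[-\varepsilon,\varepsilon],
\]
and let $\Sigma:=\{(\bd n,\bd X);\ |\bd n|=1,\ \bd X\in\Sigma(\bd n)\}$.

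If the first two conditions hold and $J_0>0$, then $\bd A$ maps $\R^2$ onto the plane $\bd n^\perp$, and $\bd B=-\bd S\bd A$ for a symmetric endomorphism $\bd S$ of this plane. The eigenvalues $\kappa_\alpha$ of $\bd S$ are the principal curvatures, and
\begin{equation}\label{Jz}
J_z=(1-z\kappa_1)(1-z\kappa_2)J_0=(1-2zH+z^2K)J_0 .
\end{equation}
The third condition thus means that $J_0>0$ and $|\varepsilon\kappa_\alpha|<1$. Consequently, on $\Sigma$ and for $|z|\leqslant\varepsilon$,
\begin{equation}\label{bounds}
|\bd B|\leqslant|\bd A|/\varepsilon,\qquad(1-|z|/\varepsilon)^2J_0\leqslant J_z\leqslant4J_0,\qquad|m_{li}(\bd X)|\leqslant CJ_0 .
\end{equation}

Given a growth function $P$, we define
\begin{align*}
\Ve:=\Big\{&\bd\psi\in W^{1,1}(\omega;\R^3);\quad\int_\omega P(|\nabla\bd\psi|)\dd x<\infty,\quad a(\bd\psi)\neq0\text{ a.e.},\\
&\bd a_3(\bd\psi)\in W^{1,1}(\omega;\R^3),\quad\nabla\bd u(\bd\psi)\in\Sigma(\bd a_3(\bd\psi))\text{ a.e.},\\
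&\bd\psi=\bd\varphi\text{ and }\bd a_3(\bd\psi)=\bd a_3\text{ on }\gamma_0\Big\},\\
\Vi:=\big\{&\bd\psi\in\Ve;\quad\bd\Psi\text{ is injective outside a null subset of }\Omega\big\}.
\end{align*}
The condition $s=0$ expresses the symmetry of the second fundamental form. It is automatic when $\bd\psi$ and $\bd n=\bd a_3(\bd\psi)$ belong to $W^{1,2}$, because then $s(\nabla\bd n,\nabla\bd\psi)=\partial_1(\bd n\cdot\partial_2\bd\psi)-\partial_2(\bd n\cdot\partial_1\bd\psi)=0$.

\begin{theorem}\label{T1}
Let $r\geqslant2$ and let $P$ be a growth function such that
\begin{equation}\label{div}
\int_1^\infty\frac{P(t)}{t^{r+1}}\dd t=\infty .
\end{equation}
Let $p\geqslant1$ be such that $t^p\leqslant C(1+P(t))$, and let $L$ be a continuous linear form on $W^{1,p}(\omega;\R^6)$. For $\bd\psi\in\Ve$, define
\[
I(\bd\psi):=\int_\omega W\big(x,\bd\psi,\bd a_3(\bd\psi),\nabla\bd u(\bd\psi)\big)\dd x-L(\bd u(\bd\psi)),
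\]
where $W:\omega\times\R^3\times\Sigma\to\R\cup\{+\infty\}$ satisfies, for almost all $x\in\omega$:

\textnormal{(a)} Quasiconvexity from below: For all $\bd y\in\R^3$ and all unit vectors $\bd n$, the function $W(x,\bd y,\bd n,\cdot)$ coincides on $\Sigma(\bd n)$ with the supremum of a family of elements of $\mathcal Q_r$.

\textnormal{(b)} Measurability: $W(x,\cdot)$ is lower semicontinuous, and $W$ is measurable for the product of the Lebesgue and Borel $\sigma$-algebras.

\textnormal{(c)} Coerciveness: $W(x,\bd y,\bd n,\bd X)\geqslant P(|\bd A|)-h(x)$, where $h\in L^1(\omega)$.

\textnormal{(d)} Orientation-preserving condition: $W(x,\cdot)\to+\infty$ along every bounded sequence of $\R^3\times\Sigma$ along which $\min\{J_{-\varepsilon},J_\varepsilon\}\to0$.

Let $\mathbf U=\Ve$ or $\mathbf U=\Vi$. If $\inf_{\mathbf U}I<+\infty$, then $I$ attains its infimum on $\mathbf U$.
\end{theorem}

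We call $W$ \emph{polyconvex} if the families in (a) can be taken to consist of polyaffine functions. In that case one may choose $r=2$, for which \eqref{div} is weakest.

The theorem of \cite{An18} is the following special case, its hypotheses being read as pointwise conditions on $\Sigma$. Take $r=2$, $P(t)=ct^p$ with $p\geqslant2$, and $\mathbf U=\Ve$. By \eqref{Jz}, the quantities $\sqrt a$, $H\sqrt a$ and $K\sqrt a$ are polyaffine for fixed $\bd n$. A finite convex function on an open convex set is the supremum of its affine minorants, so (a) holds. The two admissible sets have the same elements of finite energy.

\begin{proof}
(i) \emph{The extension $\overline W$ of $W$ by $+\infty$ outside $\Sigma$ is lower semicontinuous in $(\bd y,\bd n,\bd X)$.}

Let a sequence of $\Sigma$ converge to $(\bd n,\bd X)$. The equalities defining $\Sigma$ and the inequalities \eqref{bounds} pass to the limit. If $J_{\pm\varepsilon}(\bd n,\bd X)>0$, then \eqref{bounds} gives $J_0>0$, and then $J_z>0$ for $|z|<\varepsilon$. Hence $(\bd n,\bd X)\in\Sigma$, and (b) applies. Otherwise $\min\{J_{-\varepsilon},J_\varepsilon\}\to0$, and (d) applies. In particular, $\overline W+h$ is an admissible integrand in (Y2).

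\medskip
(ii) \emph{The functional $I$ is coercive.}

By \eqref{div}, the nondecreasing function $P(t)/t$ tends to $+\infty$. Using this fact if $p=1$, and Young's inequality if $p>1$, we find for each $\delta>0$ a constant $C_\delta$ such that
\[
\|\nabla\bd\psi\|_p\leqslant\delta\int_\omega P(|\nabla\bd\psi|)\dd x+C_\delta .
\]
By \eqref{bounds}, the boundary conditions and Poincar\'e's inequality, we have $\|\bd u(\bd\psi)\|_{1,p}\leqslant C(1+\|\nabla\bd\psi\|_p)$ on $\Ve$. Thus $I$ is well defined, with values in $\R\cup\{+\infty\}$, and
\[
I(\bd\psi)\geqslant\frac12\int_\omega P(|\nabla\bd\psi|)\dd x-C\qquad\text{for all }\bd\psi\in\Ve .
\]

(iii) \emph{Given $c,M,\delta>0$, there exists $\Lambda$ with the following property. For each $\bd v\in W^{1,1}(\omega;\R^6)$ with $\int_\omega P(c|\nabla\bd v|)\dd x\leqslant M$, there exists $\tilde{\bd v}\in W^{1,\infty}(\omega;\R^6)$ such that}
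\begin{equation}\label{trunc}
\|\nabla\tilde{\bd v}\|_\infty\leqslant\Lambda,\qquad(1+\|\nabla\tilde{\bd v}\|_\infty)^r\,|\{\tilde{\bd v}\neq\bd v\}|\leqslant\delta .
\end{equation}

Since $P(c\,\cdot)$ also satisfies \eqref{div}, we may assume that $c=1$. The function $\phi(t):=P(t)/t$ is nondecreasing and locally Lipschitz on $(0,\infty)$. Let $e(t):=\int_{\{|\nabla\bd v|>t\}}|\nabla\bd v|\dd x$. By Fubini's theorem,
\[
\int_1^\infty e(t)\phi'(t)\dd t\leqslant\int_\omega P(|\nabla\bd v|)\dd x\leqslant M .
\]
On the other hand, an integration by parts gives
\[
N(T):=\int_1^Tt^{1-r}\phi'(t)\dd t\geqslant-\phi(1)+(r-1)\int_1^T\frac{P(t)}{t^{r+1}}\dd t,
\]
so that $N(T)\to\infty$ as $T\to\infty$. For large $T$, there is therefore $t\in[1,T]$ with $t^{r-1}e(t)\leqslant2M/N(T)$. Applying (T) at this level, we obtain $\|\nabla\tilde{\bd v}\|_\infty\leqslant CT$ and
\[
(1+\|\nabla\tilde{\bd v}\|_\infty)^r|\{\tilde{\bd v}\ne\bd v\}|\leqslant Ct^{r-1}e(t)\leqslant CM/N(T).
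\]
It remains to choose $T$ large, which can be done independently of $\bd v$.

\medskip
(iv) \emph{Let $\bd u^k\rightharpoonup\bd u$ in $W^{1,1}(\omega;\R^6)$ and $\bd u^k\to\bd u$ a.e. Assume that $\int_\omega P(c|\nabla\bd u^k|)\dd x$ is bounded for some $c>0$, and that $(\nabla\bd u^k)$ generates $(\mu_x)$. Then almost every $x$ has the following property: if $f\in\mathcal Q_r$, if $g:\MM\to\R\cup\{+\infty\}$ is a Borel function bounded from below, and if $f\leqslant g$ holds $\mu_x$-a.e., then}
\begin{equation}\label{Jensen}
f(\nabla\bd u(x))\leqslant\int g\dd\mu_x .
\end{equation}

Consider the integers $j$ with $2^{-j}\leqslant|\omega|/2$. Let $\bd v^{j,k}$ be given by (iii) applied to $\bd u^k$ with $\delta=2^{-j}$, and let $\chi^{j,k}$ be the characteristic function of $E^{j,k}:=\{\bd v^{j,k}\neq\bd u^k\}$. For fixed $j$, the gradients $\nabla\bd v^{j,k}$ are uniformly bounded, and $\bd v^{j,k}=\bd u^k$ on at least half of $\omega$. Hence $(\bd v^{j,k})_k$ is bounded in $W^{1,\infty}$.

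By a diagonal argument, we may assume that for every $j$ the sequence $(\bd v^{j,k})_k$ converges uniformly to some $\bd v^j$, and that $(\nabla\bd v^{j,k},\chi^{j,k})_k$ generates a Young measure on $\MM\times\{0,1\}$. We denote by $\sigma^j_x$ and $\tau^j_x$ its parts carried by $\MM\times\{0\}$ and $\MM\times\{1\}$. Then $(\nabla\bd v^{j,k})_k$ generates $(\sigma^j_x+\tau^j_x)$. We make three observations.

First, $\nabla\bd v^{j,k}=\nabla\bd u^k$ a.e.\ outside $E^{j,k}$. So $(1-\chi^{j,k})\phi(\nabla\bd v^{j,k})\leqslant\phi(\nabla\bd u^k)$ for every continuous $\phi\geqslant0$ with compact support. Letting $k\to\infty$, with $\phi$ in a countable dense set, we get $\sigma^j_x\leqslant\mu_x$ for almost all $x$.

Second, let $\epsilon_j(x):=\int(1+|\bd X|)^r\dd\tau^j_x$. By \eqref{trunc}, $\int_\omega\epsilon_j\dd x\leqslant2^{-j}$. Hence $\epsilon_j(x)\to0$ for almost all $x$.

Third, up to a null set, $\{\bd v^j\neq\bd u\}$ is contained in $\liminf_kE^{j,k}$, whose measure is at most $2^{-j}$. By the Borel--Cantelli lemma, for almost all $x$ we have $\nabla\bd v^j(x)=\nabla\bd u(x)$ for all large $j$.

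Fix a point $x$ at which these three properties hold and at which (Y3) holds for every $j$. Let $b\geqslant0$ be such that $g+b\geqslant0$. For large $j$,
\begin{align*}
f(\nabla\bd u(x))&\leqslant\int f\dd\sigma^j_x+\int f\dd\tau^j_x\\
&\leqslant\int(g+b)\dd\mu_x-b\,\sigma^j_x(\MM)+C_f\,\epsilon_j(x).
\end{align*}
Since $\sigma^j_x(\MM)=1-\tau^j_x(\MM)\to1$, this proves \eqref{Jensen}.

\medskip
(v) \emph{An infimizing sequence $(\bd\eta^k)\subset\mathbf U$ has a subsequence which converges weakly to some $\bd\eta\in\Ve$ with $I(\bd\eta)\leqslant\inf_{\mathbf U}I$.}

Let $\bd u^k:=\bd u(\bd\eta^k)$. By (ii) and \eqref{bounds}, the integrals $\int_\omega P(c|\nabla\bd u^k|)\dd x$ are bounded for $c=\varepsilon/(1+\varepsilon)$, and $(\bd u^k)$ is bounded in $W^{1,p}$. The gradients are equi-integrable because $P$ is superlinear. Along a subsequence, $\bd u^k$ therefore converges weakly in $W^{1,p}$ and a.e.\ to some $\bd u=(\bd\eta,\bd n)$, and $(\nabla\bd u^k)$ generates a Young measure $(\mu_x)$. Moreover $L(\bd u^k)\to L(\bd u)$, and $\bd u=(\bd\varphi,\bd a_3)$ on $\gamma_0$. By (i) and (Y2),
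\begin{equation}\label{lsc}
\int_\omega\int\overline W(x,\bd u(x),\bd X)\dd\mu_x(\bd X)\dd x\leqslant\inf_{\mathbf U}I+L(\bd u)<+\infty .
\end{equation}
Hence $|\bd n(x)|=1$ and $\mu_x(\Sigma(\bd n(x)))=1$ for almost all $x$. Fix such an $x$ at which (iv) also holds.

The function $s$ and the components of $\bd A^{\mathrm T}\bd n(x)$ and $\bd B^{\mathrm T}\bd n(x)$ are polyaffine and vanish $\mu_x$-a.e. Applying \eqref{Jensen} to them and to their opposites, with $g=0$, we see that they vanish at $\nabla\bd u(x)$. Next, for $|z|\leqslant\varepsilon$, take $f=-J_z(\bd n(x),\cdot)$ and $g=\max\{f,-1\}$. This gives
\[
J_z(\bd n(x),\nabla\bd u(x))\geqslant\int\min\{J_z(\bd n(x),\bd X),1\}\dd\mu_x(\bd X)>0 .
\]
Thus $\nabla\bd u(x)\in\Sigma(\bd n(x))$. In particular $\partial_1\bd\eta\wedge\partial_2\bd\eta=J_0\bd n$ with $J_0>0$, so that $a(\bd\eta)\neq0$ and $\bd n=\bd a_3(\bd\eta)$ a.e.

Finally, we apply \eqref{Jensen} with $g=\overline W(x,\bd u(x),\cdot)$ to each member $f$ of the family given by (a). Taking the supremum, we obtain
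\[
W(x,\bd u(x),\nabla\bd u(x))\leqslant\int\overline W(x,\bd u(x),\bd X)\dd\mu_x(\bd X).
\]
By \eqref{lsc} and (c), it follows that $\int_\omega P(|\nabla\bd\eta|)\dd x<\infty$. Hence $\bd\eta\in\Ve$ and $I(\bd\eta)\leqslant\inf_{\mathbf U}I$. This settles the case $\mathbf U=\Ve$.

\medskip
(vi) \emph{If $\mathbf U=\Vi$, then $\bd\eta\in\Vi$.}

We use a weak form of the Ciarlet--Ne\v{c}as condition, in the spirit of \cite{GMS}. If $\bd\psi\in\Ve$, then $\bd\Psi\in W^{1,1}(\Omega;\R^3)$ and $\det\nabla\bd\Psi>0$ a.e. By the area formula \cite{Hajlasz}, there is a null set $Z\subset\Omega$ such that
\[
\int_E\phi(\bd\Psi)\det\nabla\bd\Psi\dd x\dd z=\int_{\R^3}\phi(\bd y)\,\mathrm{card}\big(E\cap\bd\Psi^{-1}(\bd y)\big)\dd\bd y
\]
for all measurable $E\subset\Omega\setminus Z$ and all Borel functions $\phi\geqslant0$. So every $\bd\psi\in\Vi$ satisfies
\begin{equation}\label{CN}
\int_\Omega\phi(\bd\Psi)\det\nabla\bd\Psi\dd x\dd z\leqslant\int_{\R^3}\phi\dd\bd y\qquad\text{for all }\phi\in C_c(\R^3),\ \phi\geqslant0 .
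\end{equation}
Conversely, \eqref{CN} implies that the points with more than one preimage in $\Omega\setminus Z$ form a null set. The preimage of a null set is null, by the area formula and the positivity of $\det\nabla\bd\Psi$. Hence \eqref{CN} characterizes $\Vi$.

Fix $\phi$ and $z$. We apply \eqref{Jensen} with $f=J_z(\bd n(x),\cdot)$ and $g=\max\{f,0\}$, and then (Y2) with $F=\phi(\bd y+z\bd n)\max\{J_z(\bd n,\bd X),0\}$. Writing $\bd n^k:=\bd a_3(\bd\eta^k)$, we get
\[
\int_\omega\phi(\bd\eta+z\bd n)J_z(\bd n,\nabla\bd u)\dd x\leqslant\liminf_{k\to\infty}\int_\omega\phi(\bd\eta^k+z\bd n^k)J_z(\bd n^k,\nabla\bd u^k)\dd x .
\]
Integrating in $z$ and using Fatou's lemma, we see that \eqref{CN} passes from $\bd\eta^k$ to $\bd\eta$.
\end{proof}

The theorem also holds on $\mathbf V^0$, that is, without any bound on the curvatures, provided that $P(|\bd X|)$ replaces $P(|\bd A|)$ in (c) and $\nabla\bd u(\bd\psi)$ replaces $\nabla\bd\psi$ in the integrability condition. Indeed, (i) is then immediate, and elsewhere the curvature bound served only to control $\bd B$ by $\bd A$. This is the Kirchhoff--Love setting of \cite{HN1}.

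\section{Optimality of the coerciveness condition}\label{Optimality}

We now show that \eqref{div} with $r=2$ cannot be weakened, however fast the energy grows with the area element. In particular, Theorem~\ref{T1} is false for $P(t)=t^p$ with $p<2$.

\begin{theorem}\label{T2}
Let $P$ be a growth function with $\int_1^\infty P(t)t^{-3}\dd t<\infty$, and let $q\geqslant1$. Let $\omega$ be the unit disc, $\gamma_0=\gamma$, $\bd\varphi(x)=(2x_1,2x_2,0)$ and $L=0$. There exists a real-valued polyconvex function $W\geqslant P(|\bd A|)+J_0^q$ satisfying \textnormal{(b)}, \textnormal{(c)} and \textnormal{(d)} for which the infimum of $I$ on $\Ve$ is finite and is not attained.
\end{theorem}

\begin{proof}
Let $(t_i)$ be a dense sequence in $(-1,1)$, and let
\[
k(x):=\sum_{i\geqslant1}4^{-i}\big(|x_1-t_i|^{-1}+|x_2-t_i|^{-1}\big).
\]
Since $\sqrt k\in L^1(\omega)$, the function $k$ is finite a.e.; we redefine it as $0$ elsewhere. With $\Gamma(t):=t^q+t^{-q}$ and a constant $\lambda\geqslant1$ to be chosen, let
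\[
W:=P(|\bd A|)+\lambda\{\Gamma(J_{-\varepsilon})+\Gamma(J_0)+\Gamma(J_\varepsilon)\}+k(x)|\bd B|+|\bd y-\bd\varphi(x)| .
\]
This function is polyconvex and satisfies (b), (c), (d) and the stated lower bound. Moreover $I(\bd\varphi)<\infty$.

\medskip
(i) \emph{Deformations of finite energy are planar.}

Let $I(\bd\psi)<\infty$ and $\bd n:=\bd a_3(\bd\psi)$. Let $I_1\times I_2$ be an open rectangle in $\omega$. The trace map $t\mapsto\bd n(\cdot,t)$ is continuous from $I_2$ into $L^1(I_1;\R^3)$. For $t_i\in I_2$ we have
\[
\int_{I_2}\frac1{|t-t_i|}\int_{I_1}|\partial_1\bd n(x_1,t)|\dd x_1\dd t<\infty .
\]
So the variation of $\bd n(\cdot,t)$ tends to $0$ along some sequence $t\to t_i$, and $\bd n(\cdot,t_i)$ is constant. By density, $\partial_1\bd n=\bd0$. In the same way $\partial_2\bd n=\bd0$.

The boundary conditions now give $\bd n=(0,0,1)$ and $\bd\psi=(\bd w,0)$. Here $\bd w$ belongs to the set $\mathcal A$ of all $\bd w\in W^{1,1}(\omega;\R^2)$ such that $\bd w=2x$ on $\gamma$, $\det\nabla\bd w>0$ a.e., and
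\[
E(\bd w):=\int_\omega\{P(|\nabla\bd w|)+3\lambda\Gamma(\det\nabla\bd w)\}\dd x<\infty .
\]
Conversely, each $\bd w\in\mathcal A$ gives $(\bd w,0)\in\Ve$, with energy $E(\bd w)+\|\bd w-2x\|_1$.

\medskip
(ii) \emph{We have $\inf_{\Ve}I=\inf_{\mathcal A}E$.}

Let $\bd w\in\mathcal A$ and $\delta>0$. By Vitali's theorem, $\omega$ is, up to a null set, a disjoint union of discs with centres $c_i$ and radii $\rho_i\leqslant\delta$. On the $i$-th disc, set $\bd w_\delta(x):=2c_i+\rho_i\bd w((x-c_i)/\rho_i)$. Since $\sum\rho_i^2=1$, we have $\bd w_\delta\in\mathcal A$, $E(\bd w_\delta)=E(\bd w)$ and $\|\bd w_\delta-2x\|_1\leqslant\delta\|\bd w-2x\|_1$. The claim follows.

\medskip
(iii) \emph{For large $\lambda$, there is no minimizer.}

By (i) and (ii), a minimizer would satisfy $\bd w=2x$, and this map would minimize $E$. Consider the cavitating map $\bd w_0(x):=(|x|^2+3)^{1/2}x/|x|$. It equals $2x$ on $\gamma$, and it satisfies $\det\nabla\bd w_0=1$ and $|\nabla\bd w_0|\leqslant3/|x|$. Hence $\bd w_0\in\mathcal A$ and
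\[
E(\bd w_0)\leqslant18\pi\int_3^\infty\frac{P(t)}{t^3}\dd t+3\pi\lambda\Gamma(1),\qquad E(2x)\geqslant3\pi\lambda\Gamma(4).
\]
As $\Gamma(1)<\Gamma(4)$, we have $E(\bd w_0)<E(2x)$ for large $\lambda$.
\end{proof}

Below the threshold, the admissible set must therefore be restricted. Following Giaquinta, Modica \& Sou\v{c}ek \cite{GMS}, we say that $\bd\psi\in\Ve$ is \emph{cavitation-free} if $\sqrt{a(\bd\psi)}\in L^1(\omega)$ and $\bd u=\bd u(\bd\psi)$ satisfies
\begin{equation}\label{nocav}
\partial_1(\phi(\bd u)\partial_2u_i)-\partial_2(\phi(\bd u)\partial_1u_i)=\sum_{l=1}^6\partial_l\phi(\bd u)\,m_{li}(\nabla\bd u)\quad\text{in }\mathcal D'(\omega)
\end{equation}
for all $\phi\in C^1_c(\R^6)$ and $1\leqslant i\leqslant6$. This holds automatically if $\bd\psi\in W^{1,2}$. The restriction plays the same role as the distributional minors in \cite{HN1}, but it requires no lower bound on the exponent.

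\begin{theorem}\label{T3}
Let $P$ and $\Theta$ be growth functions with $P(t)/t\to\infty$ and $\Theta(t)/t\to\infty$ as $t\to\infty$, and let $p$ and $L$ be as in Theorem~\ref{T1}. Let $W$ be polyconvex, satisfy \textnormal{(b)} and \textnormal{(d)}, and be such that $W\geqslant P(|\bd A|)+\Theta(J_0)-h(x)$ with $h\in L^1(\omega)$. Let $\mathbf U$ be the set of cavitation-free elements of $\Ve$ or of $\Vi$. If $\inf_{\mathbf U}I<+\infty$, then the infimum is attained.
\end{theorem}

\begin{proof}
Parts (i) and (ii) of the proof of Theorem~\ref{T1} use only the superlinearity of $P$. Define $\bd u^k$, $\bd u$ and $(\mu_x)$ as in part (v). By \eqref{bounds} and the growth of $\Theta$, the minors of $\nabla\bd u^k$ are equi-integrable. They converge weakly in $L^1$ to $\bar m_{li}(x):=\int m_{li}\dd\mu_x$, and likewise $\nabla\bd u(x)=\int\bd X\dd\mu_x$. Since $\phi(\bd u^k)$ and $\partial_l\phi(\bd u^k)$ are uniformly bounded and converge a.e., the identity \eqref{nocav} holds for $\bd u$ with $\bar m_{li}$ in place of $m_{li}(\nabla\bd u)$.

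We identify $\bar m_{li}$ by a blow-up argument, as in M\"uller \cite{Muller}. For almost all $x_0$, as $\rho\to0$,
\[
\bd u_\rho(\xi):=\frac{\bd u(x_0+\rho\xi)-\bd u(x_0)}\rho\to\nabla\bd u(x_0)\xi\quad\text{in }W^{1,1},
\]
and $\bar m_{li}(x_0+\rho\xi)\to\bar m_{li}(x_0)$ in $L^1$, both on the unit disc. The identity applied to $\rho\,\phi((\cdot-\bd u(x_0))/\rho)$ shows that $\bd u_\rho$ and $\bar m_{li}(x_0+\rho\,\cdot)$ satisfy it too. So do their limits. Choosing $\phi$ equal to the $l$-th coordinate on a large ball, we find $\bar m_{li}(x_0)=m_{li}(\nabla\bd u(x_0))$.

Hence, for almost all $x$, we have $f(\nabla\bd u(x))=\int f\dd\mu_x$ for all polyaffine $f$. This gives \eqref{Jensen} for such $f$, and these are the only ones needed in parts (v) and (vi). The limit has integrable minors and satisfies \eqref{nocav}, so it belongs to $\mathbf U$ and minimizes $I$.
\end{proof}

\section{Regularity and injectivity}\label{Regularity}

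The results of this section use neither minimality nor the boundary conditions. The first one shows that, at the threshold of Theorem~\ref{T1}, the deformed shell has no holes and its normal has no jumps.

\begin{theorem}\label{T4}
Let $P$ be a growth function satisfying \eqref{div} with $r=2$. If $\bd\psi\in\Ve$ and $\sqrt{a(\bd\psi)}\in L^1(\omega)$, then $\bd\psi$ and $\bd a_3(\bd\psi)$ have representatives which are continuous in $\omega$.
\end{theorem}

\begin{proof}
Let $\bd n:=\bd a_3(\bd\psi)$. It suffices to prove that $\bd\theta:=\bd\psi+z\bd n$ is continuous for $z=0$ and for $z=\varepsilon/2$. We have $|\nabla\bd\theta|\leqslant2|\nabla\bd\psi|$ and $\partial_1\bd\theta\wedge\partial_2\bd\theta=J\bd n$, where $J:=J_z(\bd n,\nabla\bd u(\bd\psi))$ is positive and integrable. Moreover $\nabla\bd n=-\bd S_z\nabla\bd\theta$, where $\bd S_z:=\bd S(\bd I-z\bd S)^{-1}$ is symmetric with eigenvalues $k_\alpha$ satisfying $|k_\alpha|\leqslant2/\varepsilon$.

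\medskip
(i) \emph{Let $\bd f\in W^{1,1}(\omega;\R^3)$ have compact support, with $|\nabla\bd f|\leqslant C|\nabla\bd\psi|$ and $s(\nabla\bd f,\nabla\bd\theta)\in L^1(\omega)$. Then $\int_\omega s(\nabla\bd f,\nabla\bd\theta)\dd x=0$.}

Apply part (iii) of the proof of Theorem~\ref{T1} to $\bd v=(\bd f,\bd\theta)$. We obtain $\tilde{\bd v}=(\tilde{\bd f},\tilde{\bd\theta})$, equal to $\bd v$ outside a set $E$ with $(1+\|\nabla\tilde{\bd v}\|_\infty)^2|E|\leqslant\delta$. For small $\delta$, the function $\tilde{\bd f}$ vanishes somewhere, so that $\|\tilde{\bd f}\|_\infty\leqslant C\|\nabla\tilde{\bd v}\|_\infty$.

Let $\zeta\in C^\infty_c(\omega)$ be equal to $1$ on the support of $\bd f$. Since the maps involved are Lipschitz, $\int_\omega s(\nabla(\zeta\tilde{\bd f}),\nabla\tilde{\bd\theta})\dd x=0$. The integrand equals $s(\nabla\bd f,\nabla\bd\theta)$ a.e.\ outside $E$, and its integral over $E$ is at most $C\delta$ in absolute value. It remains to let $\delta\to0$.

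\medskip
(ii) \emph{A formula for the first variation.}

Let $D\Subset\omega$ be a disc on whose boundary the trace of $\bd\theta$ is absolutely continuous, and let $\bd Y\in C^1_c(\R^3;\R^3)$ vanish on the curve $\bd\theta(\partial D)$. The function $\bd f$ equal to $\bd n\wedge\bd Y(\bd\theta)$ in $D$ and to $\bd0$ elsewhere belongs to $W^{1,1}$. In $D$ we have $\partial_\alpha\bd f=\bd T\partial_\alpha\bd\theta$, where
\[
\bd T\bd e:=\bd n\wedge(\nabla\bd Y(\bd\theta)\bd e)-(\bd S_z\bd e)\wedge\bd Y(\bd\theta)\qquad\text{for }\bd e\in\bd n^\perp .
\]
Let $\bd e_1,\bd e_2$ be orthonormal eigenvectors of $\bd S_z$ with $\bd e_1\wedge\bd e_2=\bd n$. As $s(\nabla\bd f,\nabla\bd\theta)$ is an alternating bilinear function of $(\partial_1\bd\theta,\partial_2\bd\theta)$, it equals $J(\bd T\bd e_1\cdot\bd e_2-\bd T\bd e_2\cdot\bd e_1)$, which is integrable. Expanding this expression and using (i), we get
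\begin{equation}\label{var}
\int_D\Big\{\sum_\alpha\bd e_\alpha\cdot\nabla\bd Y(\bd\theta)\bd e_\alpha+(k_1+k_2)\,\bd Y(\bd\theta)\cdot\bd n\Big\}J\dd x=0 .
\end{equation}

(iii) \emph{There is an absolute constant $C$ such that, for almost all $x_1\in D$,}
\begin{equation}\label{dist}
\min\big\{\mathrm{dist}(\bd\theta(x_1),\bd\theta(\partial D)),\varepsilon\big\}\leqslant C\Big(\int_DJ\dd x\Big)^{1/2}.
\end{equation}

Let $x_1$ be a point of approximate differentiability of $\bd\theta$ and a Lebesgue point of $J$, at which $J=|\partial_1\bd\theta\wedge\partial_2\bd\theta|>0$. Set $\bd y_1:=\bd\theta(x_1)$ and $d:=\mathrm{dist}(\bd y_1,\bd\theta(\partial D))$; we may assume that $d>0$. Let $g$ be a nonincreasing $C^1$ function equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. For $0<\rho<d$, let
\[
M(\rho):=\int_Dg(|\bd\theta-\bd y_1|/\rho)J\dd x,\qquad\bd Y(\bd y):=g(|\bd y-\bd y_1|/\rho)(\bd y-\bd y_1).
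\]
With $t:=|\bd\theta-\bd y_1|/\rho$, the expression in braces in \eqref{var} is at least $2g(t)+tg'(t)-4\rho g(t)/\varepsilon$. Therefore
\[
2M(\rho)-\rho M'(\rho)-\frac{4\rho}\varepsilon M(\rho)\leqslant0 ,
\]
which means that $e^{4\rho/\varepsilon}\rho^{-2}M(\rho)$ is nondecreasing on $(0,d)$.

As $\rho\to0$, the functions $(\bd\theta(x_1+\rho\xi)-\bd y_1)/\rho$ and $J(x_1+\rho\xi)$ converge locally in measure to $\nabla\bd\theta(x_1)\xi$ and $J(x_1)$. By Fatou's lemma,
\[
\liminf_{\rho\to0}\rho^{-2}M(\rho)\geqslant\int_{\R^2}g(|\nabla\bd\theta(x_1)\xi|)J(x_1)\dd\xi=\int_{\R^2}g(|\xi|)\dd\xi\geqslant\frac\pi4 .
\]
Hence $\int_DJ\dd x\geqslant M(\rho)\geqslant\frac\pi4e^{-4}\rho^2$ for all $\rho<\min\{d,\varepsilon\}$. This is \eqref{dist}.

\medskip
(iv) \emph{The essential oscillation of $\bd\theta$ vanishes at every $x_0\in\omega$.}

Let $D_t$ be the disc with centre $x_0$ and radius $t$, and let $\ell(t)$ be the integral of $|\nabla\bd\psi|$ over $\partial D_t$. If we had $\ell(t)\geqslant c>0$ for almost all $t<t_0$, Jensen's inequality would give
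\[
\int_{D_{t_0}}P(|\nabla\bd\psi|)\dd x\geqslant\int_0^{t_0}2\pi t\,P\Big(\frac c{2\pi t}\Big)\dd t=\frac{c^2}{2\pi}\int_{c/(2\pi t_0)}^\infty\frac{P(\tau)}{\tau^3}\dd\tau=\infty .
\]
For almost all $t$, the trace of $\bd\theta$ on $\partial D_t$ is an absolutely continuous curve of length at most $2\ell(t)$. So there are radii $t_j\to0$ for which these lengths tend to $0$. Since also $\int_{D_{t_j}}J\dd x\to0$, the estimate \eqref{dist} shows that the essential oscillation of $\bd\theta$ on $D_{t_j}$ tends to $0$.

As $x_0$ is arbitrary, the limit of the averages of $\bd\theta$ on small discs exists everywhere and is continuous.
\end{proof}

The Sobolev embedding theorem does not even give the continuity of a map in $W^{1,2}(\Omega;\R^3)$. The next result shows that, for shells, integrability of the distortion of the midsurface nevertheless turns injectivity almost everywhere into injectivity everywhere.

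\begin{theorem}\label{T5}
Let $P(t)=t^2$, and let $\bd\psi\in\Ve$ satisfy $|\nabla\bd\psi|^2/\sqrt{a(\bd\psi)}\in L^1(\omega)$. Then every point of $\omega$ outside a closed discrete subset has a neighbourhood which $\bd\psi$ maps homeomorphically onto a $C^{1,1}$ graph with unit normal $\bd a_3(\bd\psi)$.

If moreover $\bd\psi\in\Vi$, then there is no exceptional point, $\bd\Psi$ is a homeomorphism of $\Omega$ onto an open subset of $\R^3$, and $\bd\psi(\omega)$ is an embedded $C^{1,1}$ surface.
\end{theorem}

\begin{proof}
By Theorem~\ref{T4}, we may assume that $\bd\psi$ and $\bd n:=\bd a_3(\bd\psi)$ are continuous. Both belong to $W^{1,2}$. We use three classical results.

A map $\bd w\in W^{1,2}(D;\R^2)$ on a disc $D$, with $\det\nabla\bd w>0$ a.e.\ and $|\nabla\bd w|^2/\det\nabla\bd w\in L^1(D)$, is a homeomorphism followed by a holomorphic function (Iwaniec \& \v{S}ver\'ak \cite{ISv}). A planar homeomorphism of class $W^{1,2}$ maps null sets to null sets, and hence satisfies the change of variables formula (Reshetnyak; see \cite{HK}). A Lipschitz map on an open subset of $\R^3$ whose Jacobian is locally bounded from below by a positive constant is locally quasiregular, and hence open (Reshetnyak \cite{Resh}).

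\medskip
(i) \emph{The singular points are isolated.}

Call a point \emph{regular} if, after a rotation of $\R^3$, it has an open neighbourhood $U$ on which $n_3\geqslant1/2$ and which $\bd w:=(\psi_1,\psi_2)$ maps homeomorphically onto an open disc $U'$. The regular points form an open set $\omega^*$.

Let $x_0\in\omega$, and rotate so that $\bd n(x_0)=(0,0,1)$. On a small disc around $x_0$ we have $n_3\geqslant1/2$ and $\det\nabla\bd w=n_3\sqrt{a(\bd\psi)}$. The theorem of Iwaniec and \v{S}ver\'ak thus applies to $\bd w$. By the local normal form of nonconstant holomorphic functions, there are an integer $m\geqslant1$ and a homeomorphism $\zeta$ of a neighbourhood of $x_0$ onto a disc of $\mathbb C$ centred at $0$ such that
\begin{equation}\label{branch}
\zeta(x_0)=0,\qquad\bd w=\bd w(x_0)+\zeta^m .
\end{equation}
All the points of this neighbourhood other than $x_0$ are regular, and so is $x_0$ if $m=1$.

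\medskip
(ii) \emph{Near a regular point, the midsurface is a $C^{1,1}$ graph.}

Let $g\in W^{1,2}(U)$ be continuous, and suppose that $\nabla g=\bd b\,\nabla\bd w$ for a bounded Borel row vector $\bd b=(b_1,b_2)$. For $\phi\in C_c^\infty(U')$, the function $g\,\phi(\bd w)$ has compact support in $U$, so that
\begin{align*}
0=\int_U\det\nabla\big(g\,\phi(\bd w),w_2\big)\dd x&=\int_U\{b_1\phi(\bd w)+g\,\partial_1\phi(\bd w)\}\det\nabla\bd w\dd x\\
&=\int_{U'}\{(b_1\circ\bd w^{-1})\phi+(g\circ\bd w^{-1})\partial_1\phi\}\dd y .
\end{align*}
The same computation applies to the second derivative index. Hence $g\circ\bd w^{-1}$ is Lipschitz, with gradient $\bd b\circ\bd w^{-1}$.

Since $\bd n\cdot\partial_\alpha\bd\psi=0$, we have $\nabla\bd\psi=\bd R\nabla\bd w$ and $\nabla\bd n=-\bd S\bd R\nabla\bd w$, where $\bd R$ is the matrix with columns $(1,0,-n_1/n_3)$ and $(0,1,-n_2/n_3)$. So $\bd\chi:=\bd\psi\circ\bd w^{-1}$ and $\bd\nu:=\bd n\circ\bd w^{-1}$ are Lipschitz, with
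\[
\nabla\bd\chi=\bd R\circ\bd w^{-1},\qquad\nabla\bd\nu=-(\bd S\bd R)\circ\bd w^{-1}.
\]
The first gradient is a smooth function of $\bd\nu$. Therefore $\bd\chi(y)=(y,\chi_3(y))$ is a $C^{1,1}$ graph with unit normal $\bd\nu$. This proves the first assertion.

\medskip
(iii) \emph{If $\bd\psi\in\Vi$, then $\bd\Psi$ is open and injective on $\Omega^*:=\omega^*\times(-\varepsilon,\varepsilon)$.}

On $U\times(-\varepsilon,\varepsilon)$ we have $\bd\Psi(x,z)=\bd\Xi(\bd w(x),z)$, where $\bd\Xi(y,z):=\bd\chi(y)+z\bd\nu(y)$ is Lipschitz and
\[
\det\nabla\bd\Xi=(1-z\kappa_1)(1-z\kappa_2)/\nu_3\geqslant(1-|z|/\varepsilon)^2 .
\]
Hence $\bd\Xi$ is open. The homeomorphism $(x,z)\mapsto(\bd w(x),z)$ maps null sets to null sets, by Fubini's theorem. It follows that, on $\Omega^*$, the map $\bd\Psi$ is open and maps null sets to null sets.

Let $Z\subset\Omega^*$ be a null set outside which $\bd\Psi$ is injective. If two distinct points of $\Omega^*$ had the same image, the images of two disjoint open neighbourhoods of these points would meet in a non-empty open set. This set would contain a point outside $\bd\Psi(Z)$, which would have two preimages outside $Z$. This is impossible.

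\medskip
(iv) \emph{If $\bd\psi\in\Vi$, then $\omega^*=\omega$.}

Suppose that $m\geqslant2$ in \eqref{branch}. For small $\rho>0$, the points $x(t):=\zeta^{-1}(\rho e^{it})$ are regular, and $\bd w(x(t))=\bd w(x(t+2\pi/m))$. The continuous function
\[
t\mapsto\psi_3(x(t))-\psi_3(x(t+2\pi/m))
\]
has mean value zero on $[0,2\pi]$, so it vanishes somewhere. Then $\bd\psi$ takes the same value at two distinct points of $\omega^*$, which contradicts (iii).

Thus $\bd\Psi$ is continuous, open and injective on $\Omega$. Its restriction $\bd\psi$ to $z=0$ is a homeomorphism onto its image, which is an embedded $C^{1,1}$ surface by (ii).
\end{proof}

In particular, if the function $W$ of Theorem~\ref{T1} satisfies
\begin{equation}\label{homeo}
W\geqslant c\,(|\bd A|^2+|\bd A|^2/J_0)-h(x)\qquad\text{for some }c>0,
\end{equation}
then every minimizer on $\Vi$ has all the properties listed in Theorem~\ref{T5}. By Young's inequality, \eqref{homeo} follows from a lower bound $c\,(|\bd A|^p+J_0^{-p/(p-2)})-h(x)$ with $p>2$.

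\section{Stored energy functions for $\boldsymbol{G^1}$ shells}\label{Examples}

Let the reference midsurface be of class $G^1$ in the sense of \cite{An18}. This means that $\bd\varphi$ and $\bd a_3$ are Lipschitz, that $a(\bd\varphi)$ is bounded away from $0$, and that the principal curvatures satisfy $\|\varepsilon\kappa_\alpha\|_\infty<1$. For $z\in\{-\varepsilon,0,\varepsilon\}$, the matrices
\[
\bd D_z:=\big((\nabla\bd\varphi+z\nabla\bd a_3)^{\mathrm T}(\nabla\bd\varphi+z\nabla\bd a_3)\big)^{-1/2}
\]
and their inverses are then bounded. The deformation gradient and the area ratio of the layer at height $z$ are represented by
\[
\bd F_z:=(\bd A+z\bd B)\bd D_z(x),\qquad d_z:=J_z\det\bd D_z(x)\leqslant\tfrac12|\bd F_z|^2 .
\]
We use the following result of Alibert \& Dacorogna \cite{AD}: there exists $b>1$ such that $f_b(\bd F):=|\bd F|^4-2b|\bd F|^2\det\bd F$ is quasiconvex on $\mathbb M^{2\times2}$.

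\begin{theorem}\label{T6}
Let $c_1,c_2,N>0$ and $0<\delta<b-1$. With sums over $z\in\{-\varepsilon,0,\varepsilon\}$, define the frame-indifferent functions
\begin{align*}
W_1&:=\sum_z\Big\{\frac{c_1|\bd F_z|^2}{\log(e+|\bd F_z|)}-c_2\log d_z\Big\},\\
W_2&:=c_1\sum_z\{|\bd F_z|^2-2\log d_z\}+c_2\frac{|\bd F_0|^2}{d_0},\\
W_3&:=(1+\delta)|\bd F_0|^4-2b|\bd F_0|^2d_0+4b^2\max\{d_0-N,0\}^2+\sum_z\frac1{d_z}.
\end{align*}
Each of them satisfies the hypotheses of Theorem~\ref{T1}, and $W_2$ satisfies \eqref{homeo}. The function $W_1$ has subquadratic growth in $\bd A$, and $W_2$ dominates no power $J_0^q$ with $q>1$. For a plate with $\bd D_z=\bd I$ and for large $N$, the function $W_3$ is not polyconvex.
\end{theorem}

\begin{proof}
Conditions (b) and (d) are clear. Let $P_0(t):=t^2/\log(e+t)$. Writing $\ell:=\log(e+t)$ and $\tau:=t/(e+t)$, we have $\ell^3P_0''=2(\ell-\tau)^2+\tau^2\ell>0$. So $P_0$ is a growth function, and it satisfies \eqref{div} with $r=2$. The function $(\bd F,d)\mapsto|\bd F|^2/d$ is convex for $d>0$. Hence $W_1$ and $W_2$ are polyconvex. The inequality $2d_z\leqslant|\bd F_z|^2$ allows us to absorb the logarithms, which gives (c) for both functions and \eqref{homeo} for $W_2$. The assertions on growth follow by taking $\bd B=\bd0$ and dilating $\bd A$.

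We turn to $W_3$. Fix $x$ and $\bd n$, and let the rows of $\bd Q\in\mathbb M^{2\times3}$ form a positively oriented orthonormal basis of $\bd n^\perp$. The function $\bd X\mapsto f_b(\bd Q\bd A\bd D_0(x))$ belongs to $\mathcal Q_4$ and equals $|\bd F_0|^4-2b|\bd F_0|^2d_0$ on $\Sigma(\bd n)$. The remaining terms are polyconvex, so (a) holds with $r=4$. Since $|\bd F_0|^4-2b|\bd F_0|^2d_0\geqslant-b^2d_0^2$, we have $W_3\geqslant\delta|\bd F_0|^4-4b^2N^2$. This is (c) with $P(t)=ct^4$.

Finally, let $\bd D_z=\bd I$ and $N\geqslant3$. Denote by $w_N(\lambda_1,\lambda_2)$ the value of $W_3$ for $\bd n=(0,0,1)$, $\bd A_1=(\lambda_1,0,0)$, $\bd A_2=(0,\lambda_2,0)$ and $\bd B=\bd0$, where $\lambda_\alpha>0$. If $W_3$ were polyconvex, $w_N$ would have a minorant $l$, affine in each variable separately, with $l(1,1)\geqslant w_N(1,1)-1$. The values of $l$ at the four points of $\{1/2,3/2\}^2$ are bounded from above independently of $N$, and their mean is $l(1,1)$. The coefficients of $l$ are therefore bounded independently of $N$, and
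\[
-C(1+N)\leqslant l(\sqrt N,\sqrt N)\leqslant w_N(\sqrt N,\sqrt N)=-4(b-1-\delta)N^2+3/N .
\]
This is impossible for large $N$.
\end{proof}

For these three energies, $I(\bd\varphi)$ is finite. A minimizer therefore exists on $\Ve$, and also on $\Vi$ if the reference configuration does not overlap itself. We have not determined whether (a) can be replaced by the quasiconvexity of the singular function $W$ itself, nor whether the conclusions of Sect.~\ref{Regularity} extend to the boundary of $\omega$.

\end{document}
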